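\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\W}[1]{W^{1,#1}(\Omega)}
\newcommand{\Wo}[1]{W_0^{1,#1}(\Omega)}
\newcommand{\vf}{\bm{f}}
\newcommand{\vG}{\bm{G}}
\newcommand{\vn}{\bm{n}}

\title{Uniform $W^{1,p}$ estimate for the Robin problem in a $\mathcal C^1$ domain:
a short proof and a necessary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\dv(A\nabla u)=\dv\vf+F$, with $A\in VMO(\R^3)$, in a bounded
$\mathcal C^1$ domain, under the boundary condition $(A\nabla u-\vf)\cdot\vn+\alpha u=g$.
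Amrouche, Conca, Ghosh and Ghosh stated a $W^{1,p}$ estimate with one constant for all
functions $\alpha\ge\alpha_*>0$. We show that in this generality the statement is false
for every $p\ne2$, and we give a short proof of a corrected one. The constant is at most
$C(\sup\alpha/\inf\alpha)^{|1-2/p|}$, and this exponent is optimal. In particular the
estimate is uniform over all constants $\alpha\ge\alpha_*$. The unbounded coefficients
allowed in the original statement are covered too. The proof combines the classical
Dirichlet and Neumann estimates with the test function $|w|^{p-2}w$.
\end{abstract}

\section{Introduction and statement of main results}

Let $\Omega\subset\R^3$ be a bounded domain of class $\mathcal C^1$, with boundary $\Gamma$
and exterior unit normal $\vn$, and let $1<p<\infty$. Our subject is the Robin problem
\begin{equation}\label{robin}
\left\{
\begin{aligned}
\dv(A\nabla u)&=\dv\vf+F &&\text{in }\Omega,\\
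(A\nabla u-\vf)\cdot\vn+\alpha u&=g &&\text{on }\Gamma.
\end{aligned}
\right.
\end{equation}
The real matrix $A$, which need not be symmetric, has entries in $VMO(\R^3)$ and satisfies,
for some $\mu>0$,
\[
A(x)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(x)\xi|\le\mu^{-1}|\xi|\qquad(x,\xi\in\R^3).
\]

The two extreme cases, $\alpha=\infty$ (Dirichlet) and $\alpha=0$ (Neumann), are well posed
in $\W p$ by the work of Auscher and Qafsaoui \cite{AQ}; see also Dong and Kim \cite{DK}.
One therefore hopes for a bound on $u$ that does not deteriorate as $\alpha$ grows.
Amrouche, Conca, Ghosh and Ghosh \cite[Theorem 1.1]{ACGG} stated such a bound for all
functions $\alpha\ge\alpha_*>0$ in a suitable space $L^t(\Gamma)$, with a constant that sees
$\alpha$ only through $\alpha_*$. Their argument goes through a boundary H\"older estimate,
Gehring's lemma, approximation by constant coefficients, a weak reverse H\"older inequality
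and two real-variable theorems.

Yang, Yang and Yuan \cite{YYY} later gave another proof of the $W^{1,p}$ estimate, which they
present as a corrected one. Dong and Li \cite{DL} extended it to systems and to rougher
domains, starting from the Neumann theory. Both proofs again rest on reverse H\"older
inequalities, and the constants are allowed to depend on an upper bound for $\alpha$. So they
do not give uniformity as $\alpha\to\infty$.

This note has two aims. The first is to give a short proof of the uniform estimate. The
second is to point out that \emph{as stated in \cite{ACGG}, the estimate is false for every
$p\neq2$}. The size of $\alpha$ is harmless, but its relative oscillation has to enter the
constant. We keep the data, exponents and coefficients admitted in \cite{ACGG}, and change
only the constant.

Let $t=2$ if $p=2$, and otherwise fix a real number $t>\max\{2,\frac23p,\frac23p'\}$. These
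are the exponents $t(p)$ of \cite{ACGG}. We fix $\alpha_*>0$ and always assume that, for some
number $m$,
\begin{equation}\label{alpha}
\alpha\in L^t(\Gamma)\qquad\text{and}\qquad \alpha\ge m\ge\alpha_*\quad\text{on }\Gamma.
\end{equation}
The relative size of $\alpha$ at the scale $1/m$ is measured by the finite quantity
\begin{equation}\label{K}
K=\sup_{x\in\R^3}\Big(m^2\int_{\Gamma\cap B(x,1/m)}(\alpha/m)^t\Big)^{1/t}.
\end{equation}
Finally, let $r(p)=\frac{3p}{p+3}$ if $p>\frac32$, let $r(p)=1$ if $p<\frac32$, and let
$r(\frac32)$ be any number larger than $1$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and assume \eqref{alpha}. For all $\vf\in\bm L^p(\Omega)$,
$F\in L^{r(p)}(\Omega)$ and $g\in W^{-\frac1p,p}(\Gamma)$, problem \eqref{robin} has a unique
solution $u\in\W p$, and
\begin{equation}\label{est}
\|u\|_{\W p}\le C\kappa\Big(\|\vf\|_{\bm L^p(\Omega)}+\|F\|_{L^{r(p)}(\Omega)}
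+\|g\|_{W^{-\frac1p,p}(\Gamma)}\Big),
\end{equation}
where $C$ depends only on $\Omega,A,p,t,r(p)$ and $\alpha_*$. For $p=2$ one can take
$\kappa=1$. For $p\ne2$ one can take
\begin{itemize}
\item[\rm(i)] $\kappa=(M/m)^{|1-2/p|}$, if $\alpha\le M$ on $\Gamma$;
\item[\rm(ii)] $\kappa=(1+K)^{t/(t-2)}$, with no further assumption on $\alpha$.
\end{itemize}
In particular, \eqref{est} holds with $\kappa=1$ for all constants $\alpha\ge\alpha_*$.
\end{theorem}

The factor $\kappa$ cannot be removed, and in case (i) it is the right one.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit ball, $A=I$, $\alpha_*>0$ and $1<p<\infty$, $p\neq2$. There is $c>0$
with the following property. For every sufficiently large $M$ there are
$\alpha\in\mathcal C^\infty(\Gamma)$, with $\alpha_*\le\alpha\le M$, and nonzero data $(\vf,0,g)$
for which the solution of \eqref{robin} satisfies
\[
\|u\|_{\W p}\ge c\,M^{|1-2/p|}\Big(\|\vf\|_{\bm L^p(\Omega)}
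+\|g\|_{W^{-\frac1p,p}(\Gamma)}\Big).
\]
\end{theorem}

By duality it is enough to prove Theorem \ref{main} for $p>2$. We subtract from $u$ the
solution of the Dirichlet problem. The remainder $w$ has its source on $\Gamma$, so that
testing with $|w|^{p-2}w$ involves only a boundary layer of width $1/m$. This bounds
$|w|^{p/2}$ in $H^1(\Omega)$ with the correct power of $m$ (Lemma \ref{energy}). The Neumann
estimate, applied on balls of radius $1/M$, turns this into a bound for $\nabla w$ in
$\bm L^p(\Omega)$ (Lemma \ref{local}). The only regularity results we quote are the Dirichlet
and Neumann estimates in the fixed domain $\Omega$, and neither contains a parameter.

The ingredients have a history. Power test functions are classical, as in Moser \cite{Mo}.
The Neumann theory is applied to the Robin problem in \cite{ACGG} and \cite{DL}, and Lemma
\ref{local} is a variant of the usual localization behind resolvent estimates. That a Robin
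condition acts like Neumann's below the scale $1/\alpha$ and like Dirichlet's above it is a
guiding idea of David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM}. The example for
Theorem \ref{sharp} borrows the critical spacing of small obstacles from homogenization
theory, see Cioranescu and Murat \cite{CM}.

\section{Related results and proof of Theorem \ref{main}}

We write $\|\cdot\|_\rho$ for the norm of $L^\rho(\Omega)$. The letters $C,c$ denote positive
constants with the dependence stated in Theorem \ref{main}. Let $X_p$ be the dual of
$\W{p'}$, with norm $\|\cdot\|$, and put
\[
a(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi,\qquad
\langle T_\alpha u,\varphi\rangle=a(u,\varphi)+\int_\Gamma\alpha u\varphi .
\]
The weak form of \eqref{robin} is $T_\alpha u=\ell$ in $X_p$, where
$\ell(\varphi)=\int_\Omega(\vf\cdot\nabla\varphi-F\varphi)+\langle g,\varphi\rangle_\Gamma$.
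By the Sobolev and trace theorems, $\|\ell\|$ is at most $C$ times the sum of norms in
\eqref{est}. Our task is thus to invert $T_\alpha:\W p\to X_p$ and to bound the inverse by
$C\kappa$.

\begin{theorem}[{\bf Dirichlet and Neumann problems}, {\cite[Theorems 2.7 and 2.8]{DK}}]
\label{DN}
Let $\Omega$ be a bounded $\mathcal C^1$ domain, $A$ a bounded, uniformly elliptic matrix in
$VMO(\R^3)$, and $1<p<\infty$.
\begin{itemize}
\item[\rm(D)] For $\ell\in X_p$ there is a unique $z\in\Wo p$ with
$a(z,\varphi)=\ell(\varphi)$ for all $\varphi\in\Wo{p'}$. It satisfies
$\|z\|_{\W p}\le C\|\ell\|$.
\item[\rm(N)] For $\vG\in\bm L^p(\Omega)$ there is $v\in\W p$, unique up to a constant, with
$a(v,\varphi)=\int_\Omega\vG\cdot\nabla\varphi$ for all $\varphi\in\W{p'}$. It satisfies
$\|\nabla v\|_p\le C\|\vG\|_p$.
\end{itemize}
\end{theorem}

By the Poincar\'e inequality and the Hahn--Banach theorem, any $\ell\in X_p$ with $\ell(1)=0$
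has the form $\int_\Omega\vG\cdot\nabla\varphi$, where
$\|\vG\|_p=\sup\{\ell(\varphi):\|\nabla\varphi\|_{p'}\le1\}$. Hence (N) shows that $T_0$ is a
Fredholm operator of index zero, and that
\begin{equation}\label{N}
\|\nabla v\|_p\le C\sup\{a(v,\varphi):\ \varphi\in\W{p'},\ \|\nabla\varphi\|_{p'}\le1\}
\qquad\text{for all }v\in\W p.
\end{equation}

We start with existence. Recall that for $1<\rho,\sigma<\infty$ the trace maps $\W\rho$ into
$L^\sigma(\Gamma)$ if $\frac3\rho\le1+\frac2\sigma$, and compactly if the inequality is strict.
For $p>2$ define $q,s\in(1,\infty)$ by $\frac1q=\frac3{2p}-\frac1t$ and
$\frac1s=1-\frac3{2p}$. Then
\begin{equation}\label{exp}
\frac1t+\frac1q+\frac1s=1,\qquad 1+\frac2q-\frac3p=1-\frac2t>0,\qquad
1+\frac2s-\frac3{p'}=0 .
\end{equation}

\begin{proposition}[{\bf Existence, \boldmath$p>2$}]\label{exist}
For $p>2$, the operator $T_\alpha:\W p\to X_p$ is an isomorphism.
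\end{proposition}

\begin{proof}
By \eqref{exp}, the trace is compact from $\W p$ to $L^q(\Gamma)$ and bounded from $\W{p'}$ to
$L^s(\Gamma)$. By H\"older's inequality $T_\alpha-T_0$ is compact, so $T_\alpha$ is Fredholm of
index zero. If $T_\alpha u=0$, testing with $u\in\W p\subset\W{p'}$ gives $u=0$.
\end{proof}

We now turn to the estimate.

\begin{theorem}[{\bf \boldmath$\W p$ estimate, $p>2$}]\label{big}
Let $p>2$, $u\in\W p$ and $\ell=T_\alpha u$. Then $\|u\|_{\W p}\le C\kappa\|\ell\|$, with
$\kappa$ as in {\rm(i)} or {\rm(ii)} of Theorem \ref{main}.
\end{theorem}

Put $H=1/m$, so that $H\le1/\alpha_*$. For $h>0$ and $d(x)=\operatorname{dist}(x,\Gamma)$, let
\[
\Omega_h=\{x\in\Omega:d(x)<h\},\qquad\chi_h=(1-d/h)_+,\qquad
\|\varphi\|_{\rho,h}=\|\nabla\varphi\|_\rho+h^{-1}\|\varphi\|_\rho .
\]
We use three elementary facts about bounded Lipschitz domains. First, for
$0<h\le1/\alpha_*$,
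\begin{equation}\label{trace}
\|\varphi\|_{L^{p'}(\Gamma)}\le Ch^{1/p}\|\varphi\|_{p',h},
\end{equation}
which is the $W^{1,1}$ trace inequality applied to $|\varphi|^{p'}$. Second, for $h>0$ and
$V\in H^1(\Omega)$,
\begin{equation}\label{layer}
\int_{\Omega_h}V^2\le Ch\int_\Gamma V^2+Ch^2\int_\Omega|\nabla V|^2 .
\end{equation}
For small $h$ this follows by integrating along vertical segments in the boundary charts, and
for the other $h$ from Friedrichs' inequality. Third, each $\varphi\in\W\rho$ has an extension
$\tilde\varphi\in W^{1,\rho}_{\rm loc}(\R^3)$ with
\begin{equation}\label{ext}
\|\nabla\tilde\varphi\|_{L^\rho(\R^3)}\le C\|\nabla\varphi\|_\rho :
\end{equation}
subtract the mean value, extend, and add the mean value back.

For $p>2$ and $w\in\W p$ we write
\[
V=|w|^{\frac p2-1}w .
\]
The chain rule and H\"older's inequality show that $V\in H^1(\Omega)$ and
$|w|^{p-2}w\in\W{p'}$.

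\begin{lemma}\label{energy}
Let $p>2$ and $w\in\W p$, and suppose that $\ell_0=T_\alpha w$ vanishes on $\Wo{p'}$. Then
\begin{equation}\label{E}
E:=\int_\Omega|\nabla V|^2+\int_\Gamma\alpha V^2\le CH^{p-2}\|\ell_0\|^p .
\end{equation}
Moreover $\|w\|_{L^p(\Omega_H)}\le CH\|\ell_0\|$ and $\|w\|_p\le C\|\ell_0\|$.
\end{lemma}

\begin{proof}
Since $\alpha\ge1/H$, inequality \eqref{layer} gives
\begin{equation}\label{VH}
\int_{\Omega_H}V^2\le CH^2E .
\end{equation}
Take $\varphi=|w|^{p-2}w$. Then $w\varphi=V^2$ and
$a(w,\varphi)=\frac{4(p-1)}{p^2}a(V,V)$, so $E\le C\ell_0(\varphi)<\infty$. As
$(1-\chi_H)\varphi$ has zero trace, $\ell_0(\varphi)=\ell_0(\chi_H\varphi)$. Therefore
\[
E\le C\|\ell_0\|\Big(\|\nabla\varphi\|_{L^{p'}(\Omega_H)}
+H^{-1}\|\varphi\|_{L^{p'}(\Omega_H)}\Big).
\]
Now $|\varphi|=|V|^{2/p'}$ and $|\nabla\varphi|=\frac2{p'}|V|^{1-2/p}|\nabla V|$. By H\"older's
inequality and \eqref{VH},
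\[
E\le C\|\ell_0\|\Big(E^{\frac12}(H^2E)^{\frac12-\frac1p}+H^{-1}(H^2E)^{\frac1{p'}}\Big)
\le C\|\ell_0\|\,H^{1-\frac2p}E^{\frac1{p'}},
\]
which is \eqref{E}. Since $|w|^p=V^2$, the other two bounds follow from \eqref{VH} and from
Friedrichs' inequality $\|V\|_2^2\le CE$.
\end{proof}

The second lemma does not involve $\alpha$.

\begin{lemma}\label{local}
Let $p>2$, $h>0$ and $w\in\W p$. If $|a(w,\varphi)|\le\Lambda\|\varphi\|_{p',h}$ for all
$\varphi\in\W{p'}$, then
\[
\|\nabla w\|_p\le C\Lambda+Ch^{\frac2p-1}\|\nabla V\|_2^{2/p},
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Dilate by $1/h$. This multiplies $\|\nabla w\|_p$, $\Lambda$ and
$h^{2/p-1}\|\nabla V\|_2^{2/p}$ by the same factor $h^{1-3/p}$. It does not change $\mu$ or the
constants in \eqref{N} and \eqref{ext}, which are all that we shall use about $\Omega$ and
$A$. So we may assume $h=1$. By the Hahn--Banach theorem,
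\begin{equation}\label{rep}
a(w,\varphi)=\int_\Omega(\vG\cdot\nabla\varphi+G_0\varphi)\quad\text{for all }
\varphi\in\W{p'},
\end{equation}
where $\Phi=|\vG|+|G_0|$ satisfies $\|\Phi\|_p\le2\Lambda$. Fix $x\in\mathbb Z^3$ and
$b\in\R$, and put
\[
B_k=\Omega\cap B(x,k),\qquad Y=\|\Phi\|_{L^p(B_3)}+\|w-b\|_{L^p(B_3)} .
\]
Testing \eqref{rep} with $\zeta^2(w-b)$, where $\zeta\in\mathcal C_c^\infty(B(x,3))$ equals $1$
on $B(x,2)$, gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|\nabla w\|_{L^2(B_2)}\le C\big(\|\Phi\|_{L^2(B_3)}+\|w-b\|_{L^2(B_3)}\big)\le CY .
\end{equation}

Next let $\eta\in\mathcal C_c^\infty(B(x,2))$ equal $1$ on $B(x,1)$, and let $v=\eta(w-b)$.
Testing \eqref{rep} with $\eta\varphi$ gives
\[
a(v,\varphi)=\int_{B_2}\big(\eta\vG+(w-b)A\nabla\eta\big)\cdot\nabla\varphi
+\int_{B_2}\big(\vG\cdot\nabla\eta+\eta G_0-A\nabla w\cdot\nabla\eta\big)\varphi .
\]
Let $\|\nabla\varphi\|_{p'}\le1$. The left side is unchanged if we add a constant to
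$\varphi$, so we may assume that $\tilde\varphi$ has mean zero on $B(x,2)$. Put
$p_0=\max\{2,\frac{3p}{p+3}\}<p$. The Sobolev--Poincar\'e inequality in $B(x,2)$ and
\eqref{ext} give $\|\varphi\|_{L^{p_0'}(B_2)}\le C$. Hence \eqref{N}, applied to $v$, yields
\[
\|\nabla w\|_{L^p(B_1)}\le CY+C\|\nabla w\|_{L^{p_0}(B_2)} .
\]
We interpolate the last norm between $L^2$ and $L^p$ and use \eqref{cacc}. For every
$\delta>0$ we get
\begin{equation}\label{ball}
\int_{B_1}|\nabla w|^p\le\delta\int_{B_2}|\nabla w|^p
+C_\delta\int_{B_3}\big(\Phi^p+|w-b|^p\big).
\end{equation}

Finally choose $b$ so that $\beta=|b|^{p/2-1}b$ is the mean of $\tilde V$ on $B(x,3)$. The
elementary inequality $|w-b|^{p/2}\le2^{p/2-1}|V-\beta|$ and Poincar\'e's inequality give
\[
\int_{B_3}|w-b|^p\le C\int_{B(x,3)}|\nabla\tilde V|^2 .
\]
Insert this in \eqref{ball} and sum over $x\in\mathbb Z^3$. The balls $B(x,1)$ cover $\R^3$
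and the balls $B(x,3)$ have bounded overlap. So, by \eqref{ext},
\[
\|\nabla w\|_p^p\le C\delta\|\nabla w\|_p^p+C_\delta\big(\Lambda^p+\|\nabla V\|_2^2\big),
\]
and it remains to take $\delta$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{big}]
Let $z$ be given by (D) and put $w=u-z$. Since $z$ has zero trace,
\[
T_\alpha w=\ell_0:=\ell-a(z,\cdot).
\]
This functional vanishes on $\Wo{p'}$, and $\|\ell_0\|\le C\|\ell\|$. Lemma \ref{energy}
therefore applies, and only $\nabla w$ remains to be bounded. For any $h\in(0,H]$ we have
\begin{equation}\label{start}
|a(w,\varphi)|\le C\|\ell\|\,\|\varphi\|_{p',h}+\Big|\int_\Gamma\alpha w\varphi\Big|,
\qquad h^{\frac2p-1}E^{\frac1p}\le C(H/h)^{1-\frac2p}\|\ell\| .
\end{equation}

{\bf (i) The case \boldmath$\alpha\le M$.} Take $h=1/M$. By H\"older's inequality and
\eqref{trace},
\[
\Big|\int_\Gamma\alpha w\varphi\Big|\le
\Big(\int_\Gamma\alpha|w|^p\Big)^{\frac1p}M^{\frac1{p'}}\|\varphi\|_{L^{p'}(\Gamma)}
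\le Ch^{\frac2p-1}E^{\frac1p}\|\varphi\|_{p',h}.
\]
Lemma \ref{local} and \eqref{start} now give $\|\nabla w\|_p\le C(M/m)^{1-2/p}\|\ell\|$.

{\bf (ii) The general case.} Let $B$ be a ball of radius $h\le H$, and let $(\rho,\sigma)$ be
either $(p,q)$ or $(p',s)$. For $\psi\in\W\rho$,
\[
\|\psi\|_{L^\sigma(\Gamma\cap B)}\le Ch^{1+\frac2\sigma-\frac3\rho}
\big\||\nabla\psi|+h^{-1}|\psi|\big\|_{L^\rho(\Omega\cap2B)} .
\]
To see this, multiply $\psi$ by a cut-off function supported in $2B$, apply the trace
inequality $\W{\rho_0}\to L^\sigma(\Gamma)$ with $\frac3{\rho_0}=1+\frac2\sigma$, and use
H\"older's inequality on $\Omega\cap2B$; note that $\rho_0\le\rho$ by \eqref{exp}. Also
$\|\alpha\|_{L^t(\Gamma\cap B)}\le KH^{2/t-1}$ by \eqref{K}. We apply H\"older's inequality with
exponents $t,q,s$ on each ball $B(x,h)$, $x\in h\mathbb Z^3$, and then H\"older's inequality for
sums. In view of \eqref{exp}, the result is
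\[
\Big|\int_\Gamma\alpha\psi\varphi\Big|\le C\theta\,\|\psi\|_{p,h}\|\varphi\|_{p',h},
\qquad\theta=K(h/H)^{1-\frac2t}.
\]
Take $\psi=\chi_hw$, which has the same trace as $w$. By Lemma \ref{energy},
\[
\|\psi\|_{p,h}\le\|\nabla w\|_p+2h^{-1}\|w\|_{L^p(\Omega_H)}
\le\|\nabla w\|_p+C(H/h)\|\ell\| .
\]
Lemma \ref{local} and \eqref{start} then give, with $C_1\ge1$ independent of $h$ and $\alpha$,
\[
\|\nabla w\|_p\le C_1\theta\|\nabla w\|_p+C(1+\theta)(H/h)\|\ell\| .
\]
Choose $h$ so that $H/h=(1+2C_1K)^{t/(t-2)}$. Then $C_1\theta\le\frac12$, and we conclude that
$\|\nabla w\|_p\le C(1+K)^{t/(t-2)}\|\ell\|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $p>2$, combine Proposition \ref{exist} and Theorem \ref{big}.

For $p=2$, the form $\langle T_\alpha u,\varphi\rangle$ is bounded on $H^1(\Omega)$ because
traces lie in $L^4(\Gamma)$. By Friedrichs' inequality it is coercive, with a constant depending
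only on $\Omega,\mu,\alpha_*$. The Lax--Milgram lemma gives the result.

For $p<2$, the operator $T_\alpha:\W p\to X_p$ is the adjoint of the operator
$\W{p'}\to X_{p'}$ built from $A^\top$ and $\alpha$. The latter is invertible because $p'>2$.
Hence so is $T_\alpha$, and the two inverses have the same norm. The condition on $t$ and the
value of $\kappa$ are unchanged when $p$ is replaced by $p'$.
\end{proof}

\begin{remark}
The $\mathcal C^1$ and $VMO$ assumptions entered only through Theorem \ref{DN}. Thus, for
$p>2$, Theorem \ref{main} holds in any bounded Lipschitz domain and for any bounded elliptic
$A$ for which (D) and (N) hold with that exponent $p$.
\end{remark}

\begin{remark}[{\bf Dirichlet limit}]
Fix the data and let $m\to\infty$ with $M/m$ bounded. Then $u$ tends to the Dirichlet
solution $z$ in $\W p$, so this application in \cite{ACGG} is valid for such coefficients.
Indeed $u-z=T_\alpha^{-1}\ell_0$, where $\ell_0$ does not depend on $\alpha$. Since $\ell_0$
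vanishes on $\Wo{p'}$, it is an element of $W^{-1/p,p}(\Gamma)$. By density and
\eqref{est}, it suffices to treat $\ell_0\in L^\infty(\Gamma)$. In that case
$w=T_\alpha^{-1}\ell_0$ stays bounded in every $\W\rho$, $\rho<\infty$, and testing with $w$
gives $\|w\|_{H^1(\Omega)}\le Cm^{-1/2}\|\ell_0\|_{L^\infty(\Gamma)}$. H\"older's inequality
finishes the argument.
\end{remark}

\section{Estimate from below}

We write down a harmonic function with many steep wells near $\Gamma$, and read off
$\alpha$ from it.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
{\bf (i) Construction.} Define $\varepsilon>0$ by $M=\alpha_*+2/\varepsilon$; it is small when
$M$ is large. Let $x_1,\dots,x_N$ be a maximal set of points of the unit sphere $\Gamma$ with
mutual distances at least $\sqrt\varepsilon$. Then $N\ge c/\varepsilon$. Put
\[
y_j=(1+\varepsilon)x_j,\qquad U_j(x)=\frac{\varepsilon}{|x-y_j|},\qquad U=\sum_{j=1}^NU_j .
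\]
The function $U$ is harmonic near $\overline\Omega$. Fix $x\in\overline\Omega$, so that
$\varepsilon\le|x-y_j|\le3$. At most $C$ of the points $y_j$ lie within distance
$\sqrt\varepsilon$ of $x$. For $k\ge0$, at most $C4^k$ of them satisfy
$2^k\sqrt\varepsilon\le|x-y_j|<2^{k+1}\sqrt\varepsilon$. Hence
\[
0<U(x)\le C+C\sum_{k\ge0,\ 2^k\sqrt\varepsilon\le3}2^k\sqrt\varepsilon\le C_0,
\]
where $C_0$ is an absolute constant. For $x\in\Gamma$ we have
$2x\cdot(y_j-x)=|y_j|^2-1-|x-y_j|^2$, and so
\[
\frac{\partial U}{\partial\vn}+\frac U2=P:=\sum_{j=1}^N\frac{|y_j|^2-1}{2|x-y_j|^2}\,U_j,
\qquad0<P\le\frac{2C_0}{\varepsilon}.
\]
Now set
\[
u=2C_0-U,\qquad\alpha=\alpha_*+\frac Pu,\qquad g=\frac U2+\alpha_*u .
\]
Since $C_0\le u\le2C_0$, the function $\alpha$ is smooth, $\alpha_*\le\alpha\le M$ and
$0<g\le C$. Moreover
\begin{equation}\label{ex}
\Delta u=0\quad\text{in }\Omega,\qquad
\frac{\partial u}{\partial\vn}+\alpha u=g\quad\text{on }\Gamma.
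\end{equation}

{\bf (ii) The gradient.} The sets $D_j=\Omega\cap B(x_j,\varepsilon)$ are disjoint, and each has
measure at least $c\varepsilon^3$. On $D_j$ we have $|x-y_j|\le2\varepsilon$, and
$|x-y_i|\ge\sqrt\varepsilon/2$ for $i\ne j$. Thus on $D_j$, for small $\varepsilon$,
\[
|\nabla u|\ge|\nabla U_j|-\sum_{i\ne j}\frac{U_i}{|x-y_i|}
\ge\frac1{4\varepsilon}-\frac{2C_0}{\sqrt\varepsilon}\ge\frac1{8\varepsilon}.
\]
With $\rho=\max\{p,p'\}$, it follows that
\begin{equation}\label{low}
\|\nabla u\|_\rho\ge c\,(N\varepsilon^{3-\rho})^{1/\rho}\ge c\,\varepsilon^{\frac2\rho-1}
\ge c\,M^{|1-2/p|}.
\end{equation}
If $p>2$ this proves the theorem, with $\vf=\bm0$, because
$\|g\|_{W^{-1/p,p}(\Gamma)}\le C$.

{\bf (iii) The case \boldmath$p<2$.} Keep the same $\alpha$, and let $v\in\W p$ solve
\eqref{robin} with data $(\vf,0,0)$, where $\vf=|\nabla u|^{p'-2}\nabla u$. Test the equation
for $v$ with $u$, and \eqref{ex} with $v$. This gives
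\[
\|\nabla u\|_{p'}\|\vf\|_p=\int_\Omega\vf\cdot\nabla u=\int_\Gamma gv\le C\|v\|_{\W p}.
\]
By \eqref{low}, $\|v\|_{\W p}\ge cM^{|1-2/p|}\|\vf\|_p$.
\end{proof}

\begin{remark}
The argument of \cite{ACGG} breaks down at its Theorem 2.5, a boundary H\"older estimate with a
constant independent of $\alpha$. Suppose that $\Omega$ coincides with $\{x_3>0\}$ near the
origin, and consider
\[
v(x)=2+x_3-\frac{\varepsilon}{|x+\varepsilon\bm e_3|}.
\]
This function is harmonic in the upper half-space and lies between $1$ and $3$ in the unit
half-ball. On $\{x_3=0\}$ it satisfies $\partial v/\partial\vn+\alpha v=0$ with
$\alpha=\partial_3v/v\ge\frac12$. Yet $v(\varepsilon\bm e_3)-v(0)>\frac12$ for every
$\varepsilon>0$. So no modulus of continuity is uniform over all $\alpha\ge\frac12$.
\end{remark}

\end{document}
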